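\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\begin{document}

\title{Exact Maxwell's equations and Lorentz force in doubly special relativity, and the phase spaces that admit them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feynman's proof has given the electrodynamics of doubly special relativity (DSR) to first order in $1/\kappa$. We carry it out exactly, with operator identities valid to all orders in $1/\kappa$, in $\hbar$ and in the charge. In the Magueijo-Smolin model, the $\kappa$-Minkowski commutator, imposed for all inertial observers, already implies Feynman's commutation relations. The field tensor, Maxwell's equations and the Lorentz force then follow in closed form. They extend and correct the gauge-dependent results of Takka and Bouda, and they include a gauge-invariant version. At the classical level, we determine all analytic isotropic realizations of $\kappa$-Minkowski space-time that remain valid for every observer when the momentum is replaced by the kinetic momentum of a charge in a field. There are exactly two families. The Magueijo-Smolin model belongs to one of them and the $\kappa$-Poincar\'e model to neither. Finally, we solve exactly the coupling that also preserves the position-momentum commutator, and show that it admits no field-independent boost.
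\end{abstract}

\noindent Keywords: Doubly special relativity, $\kappa$-Minkowski space-time, Feynman's proof

\noindent PACS numbers: 02.40.Gh, 03.30.+p, 03.50.De

\section{Introduction}

Several approaches to quantum gravity suggest that the Planck energy should have the same value for all inertial observers. Doubly special relativity (DSR) builds this idea into kinematics by deforming the Lorentz transformations with an invariant scale $\kappa$ \cite{AC,MS}. The associated space-time is usually the noncommutative $\kappa$-Minkowski one. It appears both in the $\kappa$-Poincar\'e model \cite{kP} and in the phase space constructed by Ghosh and Pal \cite{GP} for the Magueijo-Smolin model. It is natural to ask which of these structures survive when the particle carries a charge and moves in a field.

Feynman's proof \cite{Dyson} is suited to this question, since it extracts the homogeneous Maxwell's equations and the Lorentz force from commutation relations. It was made relativistic in \cite{Tanimura}, extended to the second group of equations in \cite{BGM}, and studied for general Poisson brackets in \cite{CF}. In $\kappa$-Minkowski space-time, first-order equations were found in \cite{Harikumar,HJM}. Takka and Bouda \cite{TB} used the whole Ghosh-Pal phase space, again at first order. Exact results are known in Fock's nonlinear relativity \cite{Fock}, but their analogue in DSR was left open in \cite{TB}, where operator ordering is named as the obstacle. Other methods have also been applied. Pramanik, Ghosh and Pal \cite{PGP} computed the Dirac brackets of a charged Magueijo-Smolin particle to first order in the charge. They observed that these brackets are gauge invariant and leave the $\kappa$-Minkowski relation unchanged. Poisson electrodynamics \cite{KSS,BKK} is exact in $1/\kappa$ but semiclassical. Its recent developments include field-dependent Poincar\'e transformations in the absence of matter \cite{Kurkov} and Landau levels for potentials with $A^0=0$, where no ordering problem arises \cite{HK}. Gauge fields on the noncommutative algebra itself have been built from twisted derivations \cite{MW}. To our knowledge, none of these works gives the exact operator form of Feynman's proof in DSR or determines which DSR models can accommodate a field.

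The paper is organized as follows. In section 2, we deduce Feynman's commutation relations from the relativity principle and obtain the exact Maxwell's equations, with the help of the Appendix. Section 3 gives the exact Lorentz force. In section 4, we classify the $\kappa$-deformed phase spaces that admit an electromagnetic field. Section 5 treats the coupling that preserves the position-momentum commutator. The results are compared with earlier ones in section 6, and section 7 concludes.

\section{Exact $\kappa$-generalized Maxwell's equations}

We set the speed of light to one, take $\eta^{\mu\nu}=\mathrm{diag}(1,-1,-1,-1)$ and $a^\mu=\eta^{\mu0}/\kappa$, and write
\[
\{A,B\}=\frac{[A,B]}{i\hbar},\qquad A\circ B=\frac{AB+BA}{2},\qquad A^{[\mu}B^{\nu]}=A^\mu B^\nu-A^\nu B^\mu .
\]
Products are taken in the order written. Operator equations are identities in an associative algebra, and inverses may be understood as formal series in $1/\kappa$. The phase space of a free particle is \cite{GP,TB}
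\begin{align}
\{x^\mu,x^\nu\}&=x^{[\mu}a^{\nu]},\label{xx}\\
\{x^\mu,p^\nu\}&=-\eta^{\mu\nu}+a^\mu p^\nu,\label{xp}\\
\{p^\mu,p^\nu\}&=0.\label{pp}
\end{align}
It is obtained from a canonical pair $(X,Q)$ by the map \cite{GP}
\begin{equation}\label{map}
x^\mu=W\circ X^\mu,\qquad p^\mu=W^{-1}\circ Q^\mu,\qquad W=1+a\cdot Q .
\end{equation}
Another inertial observer applies the same map to
\begin{equation}\label{obs}
X'=\Lambda X+\xi,\qquad Q'=\Lambda Q,
\end{equation}
where $\Lambda$ is a proper orthochronous Lorentz matrix and $\xi$ is a constant vector. Classically, and for $\xi=0$, this is the usual DSR law $x'=\alpha_\kappa\Lambda x$, $p'=\Lambda p/\alpha_\kappa$, with $\alpha_\kappa=1+[(\Lambda p)^0-p^0]/\kappa$.

In the presence of a field, we keep the kinematics (\ref{map}), (\ref{obs}) but assume nothing about the commutators of $X$ and $Q$. We require only that every observer find (\ref{xx}). After multiplication by $\Lambda^{-1}$, this means that $W\circ(X^\mu+\xi^\mu)$ satisfies (\ref{xx}) for all $\xi$ and all $a=n/\kappa$, where $n$ is any future-directed unit timelike vector.

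We shall use the following fact: \emph{a polynomial of degree at most two in $n$, with operator coefficients, which vanishes for all such $n$ has no linear term.} To see it, put $n=(\cosh t,\vec u\sinh t)$ with $|\vec u|=1$. Only the linear term produces $e^{t}$, with a coefficient equal to half its value on $(1,\vec u)$. It therefore vanishes on these null vectors, which span space-time.

Since $W\circ(X^\mu+\xi^\mu)=x^\mu+\xi^\mu W$, the part of (\ref{xx}) linear in $\xi$ reads $\xi^{[\mu}T^{\nu]}=0$, where
\begin{equation}\label{T}
T^\mu=\{x^\mu,W\}+a^\mu W=W\circ(D^{\mu\nu}a_\nu),\qquad D^{\mu\nu}=\{X^\mu,Q^\nu\}+\eta^{\mu\nu}.
\end{equation}
As $\xi$ is arbitrary, $T^\mu=0$. The term of $T^\mu$ linear in $n$ is $D^{\mu\nu}a_\nu$, so $D^{\mu\nu}=0$. It follows that $\{W,X^\mu\}=a^\mu$ and
\begin{equation}\label{order}
x^\mu=X^\mu W+\tfrac{i\hbar}{2}a^\mu=WX^\mu-\tfrac{i\hbar}{2}a^\mu .
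\end{equation}
With $\theta^{\mu\nu}=\{X^\mu,X^\nu\}$, the Leibniz rule now gives
\begin{equation}\label{theta}
\{x^\mu,x^\nu\}=x^{[\mu}a^{\nu]}+\theta^{\mu\nu}W^2 .
\end{equation}
Thus $\theta^{\mu\nu}W^2=0$. Its term linear in $n$ gives $\theta^{\mu\nu}Q^\lambda=0$, and then $\theta^{\mu\nu}=\theta^{\mu\nu}W^2=0$. Equation (\ref{theta}) also proves the converse. Hence \emph{the $\kappa$-Minkowski relation holds for all inertial observers if and only if}
\begin{equation}\label{Feyn}
\{X^\mu,X^\nu\}=0,\qquad \{X^\mu,Q^\nu\}=-\eta^{\mu\nu}.
\end{equation}
In DSR, the commutator between position and momentum therefore needs no separate postulate.

Let us examine (\ref{xp}) in the same way. From (\ref{map}), (\ref{order}) and (\ref{Feyn}),
\begin{equation}\label{xpfield}
\{x^\mu,p^\nu\}=-\eta^{\mu\nu}+a^\mu p^\nu+W^{-1}\circ\big(X^\mu\{W,Q^\nu\}\big).
\end{equation}
The last term vanishes for all origins only if $W^{-1}\circ\{W,Q^\nu\}=0$. Multiplying by $W$ on both sides gives $W\circ\{W,Q^\nu\}=0$, whose term linear in $n$ is $a_\mu\{Q^\mu,Q^\nu\}$. So \emph{all observers find both (\ref{xx}) and (\ref{xp}) if and only if $(X,Q)$ is a canonical pair}, and (\ref{pp}) is then automatic.

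We now return to a fixed frame and introduce the dynamics. As in \cite{Dyson,Tanimura}, the derivative with respect to the time parameter $\tau$ obeys the Leibniz rule, an operator commuting with all $X^\mu$ is a smooth function of $X$, and such functions obey the chain rule. We allow $Q$ to differ from the kinetic momentum by a function of position,
\begin{equation}\label{C}
\Pi^\mu=m\dot X^\mu,\qquad Q^\mu=\Pi^\mu+qC^\mu(X).
\end{equation}
We also require the squared mass $\Pi^2$ to be conserved, which excludes scalar forces. For a free particle, $\Pi^2$ is the Magueijo-Smolin invariant $p^2/(1-a\cdot p)^2$.

By (\ref{Feyn}) and the Jacobi identity, $\{\Pi^\mu,\Pi^\nu\}$ commutes with $X$. Together with the Jacobi identity for three momenta, this gives
\begin{equation}\label{F}
\{\Pi^\mu,\Pi^\nu\}=-qF^{\mu\nu}(X),\qquad \partial^\lambda F^{\mu\nu}+\partial^\mu F^{\nu\lambda}+\partial^\nu F^{\lambda\mu}=0,
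\end{equation}
so that locally $F^{\mu\nu}=\partial^{[\mu}A^{\nu]}$. Put $H=-\Pi^2/2m$. The derivation $d/d\tau-\{\,\cdot\,,H\}$ annihilates $X$ and $H$, hence also $\Pi^\mu=m\{X^\mu,H\}$. Thus $H$ generates the motion, and
\begin{equation}\label{Pidot}
m\dot\Pi^\mu=qF^{\mu\nu}\circ\Pi_\nu .
\end{equation}
Conversely, all our requirements are met by $\Pi^\mu=i\hbar\partial^\mu-qA^\mu$, with any $A$ and $C$.

Two choices of $C$ stand out. We call $C=A$ the \emph{canonical coupling}. Since $\{Q^\mu,Q^\nu\}=q(\partial^{[\mu}C^{\nu]}-F^{\mu\nu})$, it is the only one, up to the choice of potential, that preserves (\ref{xx})-(\ref{pp}) for all observers. In this case (\ref{order}) is precisely the position operator of \cite{TB}. We call $C=0$ the \emph{kinetic coupling}. It involves no potential, and its classical limit is the coupling of \cite{PGP}.

All choices can be treated together by means of the function of position
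\begin{equation}\label{eps}
\epsilon^\mu=\{\Pi^\mu,W\}=\frac q\kappa\big(F^{0\mu}+\partial^\mu C^0\big)=
\begin{cases}(q/\kappa)\,\partial^0A^\mu&\text{(canonical)},\\ (q/\kappa)\,F^{0\mu}&\text{(kinetic)},\end{cases}
\end{equation}
and of the three operators
\begin{align}
k&=m\dot W=\epsilon^\nu\circ\Pi_\nu,\label{k}\\
R^\mu&=\{\Pi^\mu,k\}=(\partial^\mu\epsilon^\nu)\circ\Pi_\nu-qF^{\mu\nu}\epsilon_\nu,\label{R}\\
S&=\{W,k\}=(a\cdot\partial\epsilon^\nu)\circ\Pi_\nu-\epsilon^\nu\epsilon_\nu .\label{S}
\end{align}
The ordering problem is removed by (\ref{order}). The possible orderings of $x^\mu$ differ by a constant, so they all have the same derivative,
\begin{equation}\label{v}
m\dot x^\mu=\Pi^\mu W+X^\mu k=W\Pi^\mu+kX^\mu .
\end{equation}
We may compute with either form, and no further symmetrization is needed.

Following \cite{TB}, define the generalized field tensor by $[\dot x^\mu,\dot x^\nu]=-(i\hbar q/m^2)\,\mathcal F^{\mu\nu}$. The calculation in the Appendix gives
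\begin{equation}\label{calF}
\mathcal F^{\mu\nu}=F^{\mu\nu}W^2+\frac1q\Big[\big(\Pi^{[\mu}\epsilon^{\nu]}+X^{[\mu}R^{\nu]}\big)W-\big(\Pi^{[\mu}a^{\nu]}+X^{[\mu}\epsilon^{\nu]}\big)k+X^{[\mu}\Pi^{\nu]}S\Big].
\end{equation}
The role of $\partial^\mu$ is taken by the derivation $\mathcal D^\mu=\{m\dot x^\mu,\,\cdot\,\}$. By (\ref{v}), it acts on functions of position and on the momentum as
\begin{align}
\mathcal D^\mu g(X)&=(\partial^\mu g)\,W+\Pi^\mu\,(a\cdot\partial g)+X^\mu\,(\epsilon\cdot\partial g),\label{D1}\\
\mathcal D^\mu\Pi^\nu&=-qF^{\mu\nu}W-\Pi^\mu\epsilon^\nu-\eta^{\mu\nu}k-X^\mu R^\nu .\label{D2}
\end{align}
These two rules determine its action on (\ref{calF}). The Jacobi identity for three velocities gives the homogeneous equations, and the current is defined as in \cite{BGM,HJM,TB}:
\begin{equation}\label{Max}
\mathcal D^\lambda\mathcal F^{\mu\nu}+\mathcal D^\mu\mathcal F^{\nu\lambda}+\mathcal D^\nu\mathcal F^{\lambda\mu}=0,\qquad
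\mathcal D_\mu\mathcal F^{\mu\nu}=\mathcal J^\nu .
\end{equation}
The current is conserved, because $\mathcal D_\nu\mathcal J^\nu=\frac q2\{\mathcal F_{\mu\nu},\mathcal F^{\mu\nu}\}=0$. In terms of $\mathcal E^i=\mathcal F^{i0}$, $\mathcal B^i=-\frac12\varepsilon^{ijl}\mathcal F^{jl}$ and $\vec{\mathcal D}=(\mathcal D_1,\mathcal D_2,\mathcal D_3)$, we arrive at
\begin{equation}\label{Max3}
\begin{aligned}
\vec{\mathcal D}\cdot\vec{\mathcal B}&=0,&\qquad \vec{\mathcal D}\wedge\vec{\mathcal E}+\mathcal D_0\vec{\mathcal B}&=0,\\
\vec{\mathcal D}\cdot\vec{\mathcal E}&=\mathcal J^0,&\qquad \vec{\mathcal D}\wedge\vec{\mathcal B}-\mathcal D_0\vec{\mathcal E}&=\vec{\mathcal J}.
\end{aligned}
\end{equation}
Equations (\ref{calF})-(\ref{Max3}) are the exact $\kappa$-generalized Maxwell's equations. Every observer obtains them in the same form, since (\ref{Feyn}) and (\ref{C})-(\ref{Pidot}) are covariant under (\ref{obs}). In the variables $(X,\Pi)$, which are the zeroth-order variables of \cite{TB}, the expansion in $1/\kappa$ terminates. It stops at second order for the fields and at third order for the equations.

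\section{Exact $\kappa$-generalized Lorentz force}

To obtain the force, we differentiate the two forms of (\ref{v}) and take their average. We use (\ref{Pidot}), (\ref{k}) and $m\dot k=m\{k,H\}=R^\nu\circ\Pi_\nu$. The result is
\begin{equation}\label{force}
m\ddot x^\mu=\frac1m\Big[qW\circ\big(F^{\mu\nu}\circ\Pi_\nu\big)+2k\circ\Pi^\mu+X^\mu\circ\big(R^\nu\circ\Pi_\nu\big)\Big].
\end{equation}
This operator identity is exact and contains no undetermined integration function. In the classical limit, it separates into the electric-type and gravitational-type terms introduced in \cite{HJM,TB},
\begin{equation}\label{forcecl}
m\ddot x_\nu=q\tilde F_{\nu\mu}\dot X^\mu+\frac m2\,\Gamma_{\nu\mu\lambda}\dot X^\mu\dot X^\lambda,
\end{equation}
where
\begin{align}
\tilde F_{\nu\mu}&=\Big(1+\frac{qC^0}{\kappa}\Big)F_{\nu\mu}+X_\nu\,\epsilon^\lambda F_{\lambda\mu},\label{Ft}\\
\Gamma_{\nu\mu\lambda}&=q(a_\mu F_{\nu\lambda}+a_\lambda F_{\nu\mu})+2(\eta_{\nu\mu}\epsilon_\lambda+\eta_{\nu\lambda}\epsilon_\mu)+X_\nu(\partial_\mu\epsilon_\lambda+\partial_\lambda\epsilon_\mu).\label{Gamma}
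\end{align}

For the kinetic coupling, the classical motion has a simple form in the DSR variables alone. Inverting (\ref{map}) gives $W^{-1}=1-p^0/\kappa$, $X=x/W$ and $\Pi=Wp$. With $E^i=F^{i0}$, Eqs. (\ref{Pidot}) and (\ref{v}) become
\begin{equation}\label{closed}
m\dot x^\mu=\frac{p^\mu}{(1-p^0/\kappa)^2}+\frac q\kappa(\vec E\cdot\vec p)\,x^\mu,\qquad
m\dot p^\mu=qF^{\mu\nu}p_\nu-\frac q\kappa(\vec E\cdot\vec p)\,p^\mu,
\end{equation}
with the field evaluated at $(1-p^0/\kappa)x$. In particular, $m\dot p^0=q(1-p^0/\kappa)\,\vec E\cdot\vec p$. A charge that starts below the Planck energy therefore stays below it along any regular trajectory.

\section{$\kappa$-Deformed phase spaces admitting an electromagnetic field}

We now ask whether the kinetic coupling exists in other DSR models on $\kappa$-Minkowski space-time. In this section the braces are Poisson brackets. A model is specified by a realization \cite{Real}
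\begin{equation}\label{real}
x^\mu=X^\alpha\varphi_\alpha{}^\mu(Q),\qquad \varphi_\alpha{}^\mu(0)=\delta_\alpha^\mu,
\end{equation}
which satisfies (\ref{xx}) when $(X,Q)$ is a canonical pair. It is written in the variables in which the Poincar\'e group acts by (\ref{obs}). We take $\varphi$ invertible and analytic on a connected neighbourhood of $Q=0$. We also take it isotropic, that is, covariant under spatial rotations and reflections.

We say that the model \emph{admits a field} if there is a Poisson bracket, on an open set of states $(X,Q)$ with $Q$ in the domain of $\varphi$, such that:
\begin{itemize}
\item[(a)] every observer (\ref{obs}) for whom $\varphi(Q')$ is defined finds (\ref{xx});
\item[(b)] at some state with timelike $Q$, the tensor $\Phi^{\mu\nu}=\{Q^\mu,Q^\nu\}$ has nonzero electric and magnetic parts in the rest frame of $Q$.
\end{itemize}
In ordinary electrodynamics, the kinetic momentum satisfies (b) in any nonzero field, for almost every velocity. Nothing is assumed about $\{X,X\}$, about $\{X,Q\}$ or about the equation of motion, and $\Phi$ may depend on $Q$.

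Suppose that the model admits a field, and put $u_\xi^\mu(Q)=\xi^\alpha\varphi_\alpha{}^\mu(Q)$. The right side of (\ref{xx}) has no term quadratic in $\xi$. At a state satisfying (b), condition (a) therefore gives
\begin{equation}\label{quad}
\frac{\partial u^\mu_\xi}{\partial Q^\alpha}\,\frac{\partial u^\nu_\xi}{\partial Q^\beta}\,(\Lambda\Phi\Lambda^T)^{\alpha\beta}=0\qquad\text{whenever }\Lambda Q=Q .
\end{equation}
In the rest frame of $Q$, let $(\vec\Phi_E,\vec\Phi_B)$ be the electric and magnetic parts of $\Phi$, and let $(\vec e,\vec b)$ be those of $du^\mu_\xi\wedge du^\nu_\xi$. The latter form is decomposable, so $\vec e\cdot\vec b=0$. With a suitable sign convention, (\ref{quad}) says that $\vec e\cdot O\vec\Phi_E+\vec b\cdot O\vec\Phi_B=0$ for every rotation $O$. Rotations span all $3\times3$ matrices, as one sees by multiplying the diagonal ones by cyclic permutations. Hence
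\[
\vec\Phi_E\,\vec e^{\,T}+\vec\Phi_B\,\vec b^{\,T}=0 .
\]
Applying this matrix to $\vec e$ and to $\vec b$ gives $\vec e=\vec b=0$. Since (b) is an open condition and $\varphi$ is analytic,
\begin{equation}\label{rank}
du_\xi^\mu\wedge du_\xi^\nu=0\qquad\text{for all }\xi\text{ and all }Q .
\end{equation}

At each $Q$, the Jacobian matrices $M_\xi=(\partial u^\mu_\xi/\partial Q^\lambda)$ thus form a linear space of matrices of rank at most one. Each nonzero member is a column times a row. Any two of them have parallel columns or parallel rows, since otherwise their sum would have rank two. Consequently, if two members have nonparallel columns, then all members have parallel rows. The same holds with rows and columns exchanged. We write $M_j$ for the matrix belonging to the $j$th spatial unit vector.

By isotropy, the expansion of (\ref{real}) near $Q=0$ is
\begin{align*}
x^0&=X^0+s_1X^0Q^0+s_2\,\vec X\cdot\vec Q+O(Q^2),\\
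x^i&=X^i+s_3X^iQ^0+s_4X^0Q^i+O(Q^2).
\end{align*}
Equation (\ref{xx}) for the free particle requires $s_2+s_3=1/\kappa$. At $Q=0$, the matrix $M_j$ contains the rows $s_2\,dQ^j$ and $s_3\,dQ^0$, so (\ref{rank}) requires $s_2s_3=0$. This leaves two cases. In each of them we work in a small ball around $Q=0$, and analyticity extends the conclusions.

Suppose first that $s_2=0$ and $s_3=1/\kappa$. Then $M_1$ and $M_2$ have nonparallel columns, so all the differentials $d\varphi_\alpha{}^\mu$ are parallel. They are multiples of $dw$, where $w=\frac13\varphi_i{}^i$, because $dw\neq0$. Now $w$ is invariant under rotations of $Q$, so every entry of $\varphi$ is invariant too. By isotropy, the matrix $\varphi(Q)$ then commutes with all rotations, and so $\varphi=\mathrm{diag}(h,w,w,w)$. The free brackets are
\[
\{x^i,x^j\}=w\Big(X^j\frac{\partial w}{\partial Q^i}-X^i\frac{\partial w}{\partial Q^j}\Big),\qquad
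\{x^0,x^i\}=-hX^i\frac{\partial w}{\partial Q^0}-wX^0\frac{\partial h}{\partial Q^i}.
\]
Comparing them with (\ref{xx}), we obtain
\begin{equation}\label{I}
x^0=h(Q^0)X^0,\qquad x^i=w(Q^0)X^i,\qquad \kappa\,h\,w'=w .
\end{equation}

Suppose next that $s_3=0$ and $s_2=1/\kappa$. The three rows $d\varphi_j{}^0$ are independent, so all the $M_\xi$ have parallel columns. This means that $d\varphi_\alpha{}^i=\beta^i\,d\varphi_\alpha{}^0$, with smooth functions $\beta^i$ that vanish at $Q=0$. Exterior differentiation gives $d\beta^i\wedge d\varphi_j{}^0=0$ for $j=1,2,3$. Hence $d\beta^i=0$, so that $\beta^i=0$ and $x^i=X^i$. The free relation $\{x^0,X^i\}=-X^i/\kappa$ now reads $\partial\varphi_\alpha{}^0/\partial Q^i=\delta_\alpha^i/\kappa$. Its isotropic solutions are
\begin{equation}\label{II}
x^0=h(Q^0)X^0+\frac1\kappa\,\vec X\cdot\vec Q,\qquad x^i=X^i .
\end{equation}

Conversely, both families admit a field for every analytic $h$ with $h(0)=1$. Take the brackets (\ref{Feyn}) and (\ref{F}) with $Q=\Pi$, which have the same form for all observers. The tensor $\{Q,Q\}$ drops out of $\{x^\mu,x^\nu\}$, because (\ref{I}) involves only one component of $Q$, while in (\ref{II}) only one coordinate depends on $Q$.

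No other brackets are possible. Let $\Delta$ be the difference between a bracket satisfying (a) and the free one, so that $\Delta(x^\mu,x^\nu)=0$ for every observer. Define $D$ and $\theta$ as in section 2. For (\ref{I}), the coefficient of $\xi^i$ in $\Delta(x^\mu,x^i)$, with $\mu\ne i$, is a nonzero multiple of $D^{\mu0}$. Its vanishing in all nearby frames gives $D=0$, and then $\Delta(x^\mu,x^\nu)=0$ gives $\theta=0$. For (\ref{II}), we have $\Delta(x^i,x^j)=\theta^{ij}$, and the coefficient of $\xi^j$ in $\Delta(x^i,x^0)$ is $D^{ij}/\kappa$. A bilinear form whose spatial components vanish in all nearby frames vanishes on an open set of pairs of covectors, so again $\theta=D=0$. In both cases the Jacobi identities then give (\ref{F}).

We have proved the following classification. \emph{A model (\ref{real}) admits a field if and only if it has the form (\ref{I}) or (\ref{II}). In these models, the brackets compatible with all observers are exactly (\ref{Feyn}) and (\ref{F}), with $Q=\Pi$ and an arbitrary closed $F(X)$.}

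The Magueijo-Smolin model is (\ref{I}) with $h=w=1+Q^0/\kappa$. The $\kappa$-Poincar\'e model, in the variables where its Poincar\'e algebra is undeformed, is the natural realization \cite{Real}
\begin{equation}\label{nat}
x^\mu=X^\mu\Big(a\cdot Q+\sqrt{1+a^2Q^2}\Big)-(a\cdot X)\,Q^\mu .
\end{equation}
It has $\varphi_0{}^i=-Q^i/\kappa\neq0$, so it belongs to neither family and admits no field in the above sense. This is a no-interaction theorem in the spirit of \cite{CJS}, here for a single particle in an external field.

\section{$\kappa$-Generalized electrodynamics in a single frame}

By (\ref{xpfield}), the kinetic coupling modifies the mixed commutator. One may instead demand that the kinetic momentum obey the same mixed commutator as the free momentum. This prescription was proposed and solved to first order in \cite{HJM}. For the Ghosh-Pal phase space it can be solved exactly, because the right side of (\ref{xp}) has degree one in the momentum.

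We return to operators, drop (\ref{map}) and (\ref{obs}), and assume (\ref{xx}) together with
\begin{equation}\label{xpi}
\{x^\mu,\pi^\nu\}=-\eta^{\mu\nu}+a^\mu\pi^\nu,
\end{equation}
where $Z=1-a\cdot\pi$ is invertible. Say that an operator $Y$ has weight $s$ if $\{x^\mu,Y\}=s\,a^\mu Y$. Weights add under multiplication, and $Z$ has weight one. By the Jacobi identity, $\{\pi^\mu,\,\cdot\,\}$ raises the weight by one and $\{\pi^\mu,\pi^\nu\}$ has weight two. Therefore
\begin{equation}\label{f}
\{\pi^\mu,\pi^\nu\}=-q\,Zf^{\mu\nu}Z,\qquad \{x^\lambda,f^{\mu\nu}\}=0 .
\end{equation}
As in Feynman's original argument, the field commutes with the coordinates. Since $\{\pi^\lambda,Z\}=qa_\rho Zf^{\lambda\rho}Z$, we have $\{\pi^\lambda,Zf^{\mu\nu}Z\}=Z(\nabla^\lambda f^{\mu\nu})Z$, where
\begin{equation}\label{nabla}
\nabla^\lambda f^{\mu\nu}=\{\pi^\lambda,f^{\mu\nu}\}+qa_\rho\big(f^{\lambda\rho}Zf^{\mu\nu}+f^{\mu\nu}Zf^{\lambda\rho}\big).
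\end{equation}
The argument that led to (\ref{Max}) now gives the exact equations
\begin{equation}\label{Max2}
\nabla^\lambda f^{\mu\nu}+\nabla^\mu f^{\nu\lambda}+\nabla^\nu f^{\lambda\mu}=0,\qquad \nabla_\mu f^{\mu\nu}=j^\nu Z .
\end{equation}
The current $j^\nu$ commutes with the coordinates and satisfies $\{\pi_\nu,Zj^\nu Z^2\}=0$.

For the motion, we keep the free relation between velocity and momentum and require the Magueijo-Smolin invariant to be conserved. With symmetric ordering, these conditions are
\begin{equation}\label{K}
m\dot x^\mu=V^\mu\equiv Z^{-1}\pi^\mu Z^{-1},\qquad \dot K=0,\qquad K\equiv-\frac1{2m}Z^{-1}\pi^2Z^{-1}.
\end{equation}
From $\{x^\mu,\pi^2\}=-2\pi^\mu+2a^\mu\pi^2$ we get $m\{x^\mu,K\}=V^\mu$. The derivation $d/d\tau-\{\,\cdot\,,K\}$ therefore annihilates $x$, $K$ and $V$. It also annihilates $Z$ and $\pi=ZVZ$, because
\[
\{x^\nu,V^\mu\}+a^\nu V^\mu=-\eta^{\mu\nu}Z^{-2},\qquad Z^{-1}=Z^{-2}-a\cdot V .
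\]
So $K$ generates the motion. Using $\{\pi^\mu,Z^{-1}\}=-qf^{\mu\nu}a_\nu$, we find the exact force
\begin{equation}\label{force2}
\dot\pi^\mu=\frac q{2m}\Big[f^{\mu\nu}\big(Z\pi_\nu+a_\nu\pi^2\big)Z^{-1}+Z^{-1}\big(\pi_\nu Z+a_\nu\pi^2\big)f^{\mu\nu}\Big].
\end{equation}

To construct solutions, let $x$, $p$ and $W$ be the free operators (\ref{map}) built from a canonical pair $(X,P)$. Equation (\ref{xpi}) says that $\pi-p$ has weight one, so its general solution is
\begin{equation}\label{sol}
\pi^\mu=W^{-1}\big(P^\mu-q\mathcal A^\mu\big),\qquad \{x^\lambda,\mathcal A^\mu\}=0 .
\end{equation}
One may take for $\mathcal A^\mu$ any polynomials in the operators $X^\nu+a^\nu X\cdot P$, which commute with $x$, or any static potential $A^\mu(\vec X)$. The operator $\pi$ plays the role of the gauge-invariant momentum of Poisson electrodynamics \cite{KSS,BKK}. The map $Y\mapsto\{\pi^\mu,Y\}Z^{-1}$ is a twisted derivation of the kind used in \cite{MW}.

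This coupling is tied to one frame, as can be seen already in the classical limit. Every constant, purely electric $f$ is compatible with the Jacobi identities, since the cyclic sum of $f^{\lambda0}f^{\mu\nu}$ vanishes. Consider any smooth field-independent law $x'(x,\pi)$, $\pi'(x,\pi)$, with $\partial\pi'/\partial\pi$ invertible, that preserves (\ref{xx}) and (\ref{xpi}) for all these fields. The part of $\{x'^\mu,\pi'^\nu\}$ that depends on $f$ must vanish:
\[
\frac{\partial x'^\mu}{\partial\pi^\alpha}\,\frac{\partial\pi'^\nu}{\partial\pi^\beta}\,f^{\alpha\beta}=0 .
\]
Purely electric tensors have no common null vector, so $\partial x'/\partial\pi=0$. The bracket $\{x'^0,x'^i\}=-x'^i/\kappa$ is then a linear combination of the brackets $\{x^\mu,x^\nu\}$, all of which vanish at $\vec x=0$. Hence $\vec x=0$ implies $\vec x\,'=0$, and the two spatial origins coincide at all times. \emph{No field-independent law of this kind describes observers in relative motion.}

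\section{Results and discussion}

Let us first compare with \cite{TB}. For the canonical coupling, the first-order part of (\ref{calF}) is
\begin{equation}\label{first}
\mathcal F^{\mu\nu}\simeq F^{\mu\nu}+\frac1\kappa\Big[2\Pi^0\circ F^{\mu\nu}+\Pi^{[\mu}\circ\partial^0A^{\nu]}+\big(X^{[\mu}\partial^{\nu]}\partial^0A^\lambda\big)\circ\Pi_\lambda\Big]+\Sigma^{\mu\nu},
\end{equation}
where
\begin{equation}\label{Sigma}
\Sigma^{\mu\nu}=\frac q\kappa\Big(2A^0F^{\mu\nu}-X^{[\mu}F^{\nu]\lambda}\partial^0A_\lambda\Big).
\end{equation}
Without $\Sigma$, this is the tensor of \cite{TB}. It was obtained there by integrating with respect to the velocity, and $\Sigma$ is the integration function that was left out. The first-order operator (\ref{D1}) and the coefficients (\ref{Gamma}) agree with that work. Adding $\Sigma_{\nu\mu}$ to its coefficient $F_{\nu\mu}-(q/\kappa)(A^0F_{\nu\mu}+X_\mu F_{\nu\lambda}\partial^0A^\lambda)$ gives exactly (\ref{Ft}).

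The canonical coupling depends on the gauge, already at first order. For the pure gauge $A^\mu=(gX^0,\vec 0)$, with $g$ constant, we have $F=0$ and $\epsilon^\mu=qga^\mu$. Equation (\ref{forcecl}) nevertheless gives $\ddot x^\mu=(2qg/\kappa)\dot X^0\dot X^\mu$. By section 2, this cannot be cured within (\ref{C}) while all observers keep (\ref{xx})-(\ref{pp}). The kinetic coupling is free of this defect. Its classical form was introduced in \cite{PGP} through a Lagrangian and treated to first order in the charge. Sections 2-4 add its exact operator form, its uniqueness, and the list of models in which it exists.

Consider next a classical charge $q$ momentarily at rest, $\dot X^\mu=(1,\vec0)$, at a distance $r=|\vec X|$ from an equal charge fixed at the origin. For the canonical coupling with $A^0=q/4\pi r$ and $\vec A=0$, we have $\epsilon=0$ and $m\ddot{\vec x}=[1+(m+qA^0)/\kappa]\,q\vec E$. For the kinetic coupling, $m\ddot{\vec x}=(1+m/\kappa)\,q\vec E+(q^2\vec E^2/\kappa)\vec X$. Both give the exact Coulomb law
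\begin{equation}\label{Coulomb}
|m\ddot{\vec x}|=\frac{q^2}{4\pi r^2}\Big(1+\frac m\kappa+\frac{q^2}{4\pi\kappa r}\Big).
\end{equation}
The corrections reported in \cite{TB} are $2m/\kappa-q^2/4\pi\kappa r$. The first differs by the factor $\frac12$ in (\ref{forcecl}), which also results from the velocity integral in the general formula of \cite{TB}. The sign of the second is changed by $\Sigma$.

For these two couplings, the mass shell $\Pi^2=m^2$ is the ordinary Klein-Gordon equation. The levels of the canonical energy $P^0=\Pi^0+qA^0$ are therefore undeformed, and the mass dependence in (\ref{Coulomb}) comes entirely from the map (\ref{map}).

The coupling of section 5 behaves differently. For a static potential, $W$ commutes with $\pi$, and (\ref{sol}) gives
\[
Z=W^{-1}\Big(1+\frac{qA^0}{\kappa}\Big),\qquad \{\pi_\mu,\{\pi^\mu,\pi^\nu\}\}=-qW^{-3}\partial_\mu F^{\mu\nu}.
\]
The Coulomb potential is thus an exact source-free solution away from the origin. As wave equation we take the polynomial form $(\pi^2-m^2Z^2)\chi=0$ of the mass shell, which remains regular where $Z$ vanishes. Set $\hbar=1$, $qA^0=-\alpha/r$ with $0<\alpha<\frac12$, and $\sigma=m/\kappa<1$. The equation becomes
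\[
\Big[\vec P^2-\frac{2\alpha(P^0+m\sigma)}{r}-\frac{\alpha^2(1-\sigma^2)}{r^2}\Big]\chi=\big[(P^0)^2-m^2\big]\chi .
\]
It has the form of the textbook Klein-Gordon Coulomb problem \cite{Greiner}. With the usual condition at the origin, its bound states satisfy $N\sqrt{m^2-(P^0)^2}=\alpha(P^0+m\sigma)$, where
\[
N=n_r+\tfrac12+\sqrt{(l+\tfrac12)^2-\alpha^2(1-\sigma^2)},\qquad n_r,\,l=0,1,2,\dots
\]
Solving for the energy, we get
\begin{equation}\label{spec}
P^0=m\,\frac{N\sqrt{N^2+\alpha^2(1-\sigma^2)}-\alpha^2\sigma}{N^2+\alpha^2}.
\end{equation}
For small $\alpha$, the Balmer term has the effective coupling $\alpha(1+\sigma)$. At fixed effective coupling, the leading splitting in $l$ is multiplied by $(1-\sigma)/(1+\sigma)$. Here the mass dependence enters the spectrum and cannot be absorbed into the charge.

\section{Conclusion}

We have obtained the exact Maxwell's equations (\ref{calF})-(\ref{Max3}) and the exact Lorentz force (\ref{force}) in DSR, with the operator ordering fully determined. This answers the question left open in \cite{TB}. We have also shown that a kinetic momentum in a nonzero field cannot preserve both (\ref{xx}) and (\ref{xp}) for all observers, and we have solved the problem in the three cases obtained by giving up the kinetic momentum, the relation (\ref{xp}), or the moving observers. Among analytic isotropic realizations, the kinetic coupling exists only for the families (\ref{I}) and (\ref{II}). Electromagnetism thus separates the Magueijo-Smolin model from the $\kappa$-Poincar\'e one, although they share the same space-time.

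These results have definite limits. As always in Feynman's approach, the field is external and the inhomogeneous equations define the current. The classification and the absence of boosts in section 5 are classical statements about field-independent transformations with commuting parameters. They do not exclude covariance under a quantum group, or under field-dependent transformations such as those of \cite{Kurkov}. Spin and several interacting charges remain to be studied.

\appendix
\section*{Appendix}

To derive (\ref{calF}), we apply the identity
\[
\{AB,CD\}=A\{B,C\}D+AC\{B,D\}+\{A,C\}DB+C\{A,D\}B
\]
to the first form of (\ref{v}). Besides (\ref{F}), (\ref{eps}), (\ref{R}) and (\ref{S}), we need only
\[
\{\Pi^\mu,X^\nu\}=\eta^{\mu\nu},\qquad \{W,X^\nu\}=a^\nu,\qquad \{k,X^\nu\}=\epsilon^\nu .
\]
The four contributions to $\{m\dot x^\mu,m\dot x^\nu\}=-q\mathcal F^{\mu\nu}$ are
\begin{align*}
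\{\Pi^\mu W,\Pi^\nu W\}&=-\Pi^\mu\epsilon^\nu W-qF^{\mu\nu}W^2+\Pi^\nu\epsilon^\mu W,\\
\{\Pi^\mu W,X^\nu k\}&=\Pi^\mu a^\nu k+\Pi^\mu X^\nu S+\eta^{\mu\nu}kW+X^\nu R^\mu W,\\
\{X^\mu k,\Pi^\nu W\}&=-\Pi^\nu a^\mu k-\Pi^\nu X^\mu S-\eta^{\mu\nu}kW-X^\mu R^\nu W,\\
\{X^\mu k,X^\nu k\}&=X^\mu\epsilon^\nu k-X^\nu\epsilon^\mu k,
\end{align*}
where the third line follows from the second by antisymmetry. Adding them and using $\Pi^{[\mu}X^{\nu]}=-X^{[\mu}\Pi^{\nu]}$ gives (\ref{calF}).

To pass to the symmetrized expression (\ref{first}), note that (\ref{F}) and (\ref{eps}) imply $\partial^{[\mu}\epsilon^{\nu]}=q\,a\cdot\partial F^{\mu\nu}$. The first-order terms $2qF^{\mu\nu}\,a\cdot Q$, $\Pi^{[\mu}\epsilon^{\nu]}$ and $X^{[\mu}R^{\nu]}$ then differ from their symmetrized forms by $-1$, $\frac12$ and $\frac12$ times $i\hbar q\,a\cdot\partial F^{\mu\nu}$, respectively. These differences cancel.

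\end{document}
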